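\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\latt}{\mathbb{L}}

\title{Eutaxy of abelian group lattices by counting pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Ladisch's theorem that the lattice of a
  finite abelian group is eutactic unless the group is cyclic of
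  order~$4$. We write down eutaxy coefficients in closed form and check
  them by two elementary counts. One of these counts also recovers the
  known list of groups whose lattice is strongly eutactic.
\end{abstract}

\section{Introduction}

The integer relations with coefficient sum zero among the elements of a
finite abelian group~$A$ form a lattice $\latt(A)$. This family contains
the Barnes lattices~\cite[\S\,5.3]{Martinet}, for which $A$ is cyclic,
and the lattices of elliptic curves over finite fields~\cite{FM}.
Böttcher, Fukshansky, Garcia and Maharaj~\cite{BFGM} and
Bacher~\cite{Bacher} investigated it for arbitrary~$A$. Bacher proved
that all but finitely many of its members are perfect. By Voronoi's
theorem, it then depends on eutaxy alone whether they are locally
densest among lattice packings.

Böttcher, Eisenbarth, Fukshansky, Garcia and Maharaj~\cite{BEFGM}
determined when $\latt(A)$ is strongly eutactic, and conjectured eutaxy
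in general. Ladisch~\cite{Ladisch} settled this by proving that
$\latt(A)$ is eutactic for every $A\not\cong C_4$. The purpose of this
note is a simpler proof of his result, which is
Theorem~\ref{t:main} below.

The only earlier proof known to us is the one in~\cite{Ladisch}. It
views $\latt(A)$ as the square of the augmentation ideal, parametrizes
the minimal vectors by products, and turns eutaxy into an equation in
the group algebra. An inclusion--exclusion computation shows that equal
weights miss this equation by two terms, belonging to the image and to
the kernel of the doubling map of~$A$. Each term is then expanded over
a suitable family of minimal vectors and subtracted.

We keep Ladisch's idea of subtracting a small correction from a first
guess, but we make a different first guess. A minimal vector comes from
a relation $x+y=r+s$, and we weight it by the reciprocal of the number
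of ways to write $x+y$ as a sum of two distinct elements. The term
belonging to the image of the doubling map then never arises, and the
one remaining term is cancelled by a telescoping sum. All the
computation is in Lemma~\ref{l:count}. It needs no group algebra, and
the proof of the theorem quotes no earlier result.

The description of the minimal vectors in Section~\ref{sec:lattice} is
known~\cite{FM,BFGM}. So is the device of sorting them by the sum
$x+y$, which is used in~\cite[\S\,2]{BEFGM} to count them
(following~\cite{FM}) and to treat groups of odd order. Our correction
is a variant of the one that Ladisch uses for the kernel of the doubling
map.

\section{The lattice and its minimal vectors}
\label{sec:lattice}

Throughout, $A$ is an abelian group of finite order~$n$, written
\emph{additively}. Let $\reals^A$ be the Euclidean space with
orthonormal basis $(e_x)_{x\in A}$, and let $V$ be the hyperplane of
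vectors with coordinate sum zero.

\begin{defi}
  The \textbf{lattice} of $A$ is
  \[ \latt(A):=\Bigl\{\, v\in\ints^A\cap V :
        \sum_{x\in A} v_x\,x=0 \text{ in } A \,\Bigr\}.
  \]
  Its shortest nonzero elements are its \textbf{minimal vectors}. We
  denote their set by~$S$.
\end{defi}

The lattice contains all vectors $n(e_x-e_y)$, so it spans~$V$.

By a \textbf{pair} we mean a subset $P=\{x,y\}$ of $A$ with $x\neq y$.
Its \textbf{sum} is $x+y$, and we put $e_P:=e_x+e_y$. Let $p(c)$ be the
number of pairs with sum~$c$. Different pairs with the same sum are
disjoint, and translating a pair by $x$ adds $2x$ to its sum. Hence
\begin{equation}\label{eq:p}
  p(c)\leq n/2 \quad\text{and}\quad p(2x)=p(0)
  \qquad\text{for all } c,x\in A.
\end{equation}

\begin{lemma}\label{l:min}
  For $n\geq 4$, the minimal vectors are the vectors $e_P-e_Q$, where
  $P$ and $Q$ are different pairs with the same sum.
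\end{lemma}
\begin{proof}
  Let $0\neq v\in\latt(A)$, and let $m$ be the sum of its positive
  coordinates. Then $m\geq2$, because $e_x-e_y\notin\latt(A)$ for
  $x\neq y$. So $\lVert v\rVert^2\geq\sum_x\lvert v_x\rvert=2m\geq4$,
  with equality throughout exactly for the vectors in the statement.
  Such vectors exist, as there are $\binom n2>n$ pairs and at most $n$
  sums.
\end{proof}

\section{Eutaxy}
\label{sec:eutaxy}

To a weight function $w\colon S\to\reals$ we attach the matrix $M_w$
with entries
\[ M_w(x,y):=\frac12\sum_{v\in S} w(v)\,v_xv_y \qquad (x,y\in A).
\]

\begin{defi}
  The lattice $\latt(A)$ is \textbf{eutactic} (in its span~$V$) if, for
  some $w$ with all values positive, $M_w$ is a positive multiple of the
  orthogonal projection onto~$V$. It is \textbf{strongly eutactic} if
  this holds for a constant~$w$.
\end{defi}

After rescaling $w$, this is the usual condition that
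$f=\sum_{v\in S}w(v)\langle f,v\rangle v$ for all $f\in V$.

\begin{lemma}\label{l:crit}
  Let $n\geq2$ and $w>0$. Then $M_w$ is a positive multiple of the
  orthogonal projection onto $V$ if and only if all its off-diagonal
  entries are equal.
\end{lemma}
\begin{proof}
  The projection is $I-J/n$, where $J$ is the all-ones matrix. As
  $S\subset V$, the rows of $M_w$ sum to zero. So its off-diagonal
  entries are equal if and only if $M_w=\lambda(I-J/n)$ for
  some~$\lambda$. Taking traces gives $\lambda>0$.
\end{proof}

Now let $n\geq4$. For a minimal vector $v=e_P-e_Q$, where $P$ and $Q$
have sum~$c$, put
\[ u(v):=\frac1{p(c)}
   \qquad\text{and}\qquad
   k(v):=\bigl\lvert\{\,a\in A : P+a=Q\,\}\bigr\rvert .
\]
We have $u(v)\geq 2/n$ by~\eqref{eq:p}, and $k(v)\leq2$ because a
translation is determined by the image of one point of~$P$. Both weights
satisfy $w(-v)=w(v)$. For any such weight, as all coordinates of minimal
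vectors are $0$ or $\pm1$,
\begin{equation}\label{eq:row}
  M_w(x,y)=\sum_{v\in S,\; v_x=1} w(v)\,v_y .
\end{equation}

\begin{lemma}\label{l:count}
  Let $n\geq4$, and let $x,y\in A$ be distinct. Put $\delta:=1$ if
  $2x=2y$, and $\delta:=0$ otherwise.
  \begin{enumerate}
  \item[\textup{(i)}] If $p(0)>0$, then $M_u(x,y)=K-\delta/p(0)$, where
    $K$ depends only on~$A$.
  \item[\textup{(ii)}] $M_k(x,y)=-(n-2)\,\delta$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) The minimal vectors with $v_x=v_y=1$ have $P=\{x,y\}$, and there
  are $p(x+y)-1$ choices for~$Q$. Those with $v_x=1$ and $v_y=-1$ have
  $P=\{x,c-x\}$ and $Q=\{y,c-y\}$, and these sets are two different
  pairs exactly when $c\notin\{x+y,\,2x,\,2y\}$. Every $p(c)$ is
  positive, since $\{0,c\}$ is a pair for $c\neq0$. Thus \eqref{eq:row}
  and \eqref{eq:p} give
  \[ M_u(x,y)=\frac{p(x+y)-1}{p(x+y)}
      -\biggl(\,\sum_{c\in A}\frac1{p(c)}-\frac1{p(x+y)}
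              -\frac{2-\delta}{p(0)}\biggr)
      =K-\frac{\delta}{p(0)},
  \]
  with $K:=1+2/p(0)-\sum_c 1/p(c)$.

  (ii) By \eqref{eq:row}, we have to add up the $y$-coordinates of
  $e_P-e_{P+a}$ over all $a\in A$ and all pairs $P=\{x,z\}$ for which
  $P+a$ is a different pair with the same sum. This condition says that
  $a$ has order~$2$ and $z\notin\{x,x+a\}$. For each $a$ of order~$2$,
  the map $z\mapsto z+a$ permutes these elements~$z$, so
  \[ \sum_{z\notin\{x,\,x+a\}} (e_x+e_z-e_{x+a}-e_{z+a})
      =(n-2)(e_x-e_{x+a}).
  \]
  Only $a=y-x$ contributes to the $y$-coordinate, and this element has
  order~$2$ exactly when $\delta=1$.
\end{proof}

It remains to combine $u$ and $k$ so that $\delta$ drops out.

\begin{thm}[Ladisch]\label{t:main}
  Let $A$ be a finite abelian group. Then $\latt(A)$ is eutactic in its
  span if and only if $A\not\cong C_4$.
\end{thm}
\begin{proof}
  There is nothing to prove for $n=1$. In the other cases we use
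  Lemma~\ref{l:crit}. For $n=2,3$, every permutation of $A$ has the form
  $x\mapsto\pm x+a$ and so preserves $\latt(A)$; hence $w=1$ will do.
  Let $n\geq4$.

  Suppose that $p(0)\geq2$. Then $n\geq5$, since the pairs with sum $0$
  are disjoint and avoid~$0$. Put
  \begin{equation}\label{eq:w}
    w:=(n-2)\,p(0)\,u-k .
  \end{equation}
  By Lemma~\ref{l:count}, every off-diagonal entry of $M_w$ equals
  $(n-2)\,p(0)\,K$. Moreover,
  \[ w\geq (n-2)\cdot2\cdot\frac2n-2=2-\frac8n>0 ,
  \]
  so $\latt(A)$ is eutactic.

  If $p(0)=0$, then $2a=0$ for all $a\in A$, so $\delta$ is always~$1$.
  Also $k$ is always~$2$: when $x+y=r+s$, both $x+r$ and $x+s$ translate
  $\{x,y\}$ to $\{r,s\}$. By Lemma~\ref{l:count}(ii), we can take $w=k$.

  If $p(0)=1$, then the subgroup $\{a\in A: 2a=0\}$ has order $n-2$.
  This number divides~$n$, so $n=4$ and $A\cong C_4$. The minimal vectors
  of $\latt(C_4)$ are $\pm(1,1,-1,-1)$ and $\pm(1,-1,-1,1)$. They do not
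  span~$V$, so this lattice is not eutactic.
\end{proof}

\begin{remark}
  The value of $K$ was not needed, but it is easy to find. Let
  $p(0)>0$. The kernel of the doubling map has order $t=n-2p(0)$. We have
  $p(c)=p(0)$ for the $n/t$ elements $c\in2A$, and $p(c)=n/2$ for all
  others. Hence $\sum_c1/p(c)=2+1/p(0)$ and $K=1/p(0)-1$. The
  weights~\eqref{eq:w} therefore satisfy
  \[ \sum_{v\in S}w(v)\langle f,v\rangle v
      =2n(n-2)\bigl(p(0)-1\bigr)f \qquad\text{for all } f\in V .
  \]
  For $A=C_6$, for instance, the weights take the values $5/3$, $8/3$
  and $3$, and the factor on the right is~$48$.
\end{remark}

The count in Lemma~\ref{l:count}(i) also gives the main theorem
of~\cite{BEFGM}, which was reproved in~\cite{Ladisch}.

\begin{cor}
  The groups $A$ with $\latt(A)$ strongly eutactic are those of odd
  order and those with $2A=0$.
\end{cor}
\begin{proof}
  For $n\leq3$ and for $2A=0$, the weights used above are constant. Let
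  $n\geq4$ and $2A\neq0$. With the weight $1$ in place of~$u$, the proof
  of Lemma~\ref{l:count}(i) gives
  \[ M_1(x,y)=p(x+y)-1-(n-3+\delta)\qquad (x\neq y).
  \]
  If $n$ is odd, this is constant, because $\delta=0$ and $p(x+y)=p(0)$.
  If $n$ is even, choose $a$ of order~$2$. As no group is the union of
  two proper subgroups, we can also choose $b\notin2A$ with $2b\neq0$.
  Then $p(b)=n/2$, and $M_1(0,b)-M_1(0,a)=n/2-p(a)+1>0$. In both cases,
  Lemma~\ref{l:crit} applies.
\end{proof}

We end with the consequence for sphere packings drawn
in~\cite{Ladisch}. It rests on two quoted results. Voronoi's theorem
states that the extreme lattices are the ones that are both perfect and
eutactic~\cite[Theorem~3.4.6]{Martinet}. Bacher's theorem states that
$C_4\times C_2$ is the only abelian group of order at least~$7$ whose
lattice is not perfect~\cite[\S\,5]{Bacher}.

\begin{cor}
  Apart from $C_4\times C_2$, every finite abelian group of order at
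  least~$7$ has an extreme lattice.
\end{cor}

\end{document}
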